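# A short proof of Chen's bound on the orders of periodic symplectomorphisms of 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Chen bounded the primes $p$ for which $\mathbb Z_p$ acts symplectically on a 4-manifold with $b^+>1$ and rational symplectic class. We give a short proof, with an explicit and smaller bound. The only gauge theory used is the ordinary, non-equivariant statement of Taubes's theorem on the canonical class.

## 1. Introduction

Let $(X,\omega)$ be a closed connected symplectic 4-manifold with $b^+>1$ and $[\omega]\in H^2(X;\mathbb Q)$. Write $K$ for its canonical class, $\chi$ for its Euler characteristic and $\sigma$ for its signature. It is *minimal* if it contains no embedded symplectic sphere of square $-1$. Let $N_\omega$ be the least positive integer for which $N_\omega[\omega]$ is integral, and put

$$C_\omega=N_\omega\,K\cdot[\omega],\qquad B=K^2+2C_\omega .$$

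Both are nonnegative integers (see Section 3).

**Theorem.** *Let $p$ be a prime with*
$$p>\max\{\,b_1+1,\ b_2+1,\ (B+2)(2B+1)\,\}.$$
*If $\mathbb Z_p$ acts nontrivially and symplectically on $X$, then the action is free, $X$ is minimal, and $\chi=\sigma=0$.*

**Corollary** (Chen's Main Theorem [C1, Theorem 1.4]). *Put $\bar C=\max(1,C_\omega)$. Unless $X$ is minimal with $\chi=\sigma=0$, it has no nontrivial symplectic $\mathbb Z_p$-action of prime order*
$$p>162\,(1+b_1^2+b_2^2)\,\bar C^{\,2}.$$

*Proof.* We have $K^2=2\chi+3\sigma\le 4+5b_2$ and $b_2\ge2$. Hence $B+2\le 6+5b_2+2\bar C\le 9b_2\bar C$, and so $(B+2)(2B+1)\le162\,b_2^2\bar C^2$. ∎

The arXiv version of [C1], whose numbering we follow, has $C_\omega$ in place of $\bar C$. The two differ only when $C_\omega=0$, and then the change is necessary: the Fermat quartic surface has $K=0$, and permuting its coordinates preserves the Fubini–Study form.

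**Previous work.** As far as I know, Chen's is the only existing proof and his bound is the best known. His proof uses:

1. an equivariant version of Seiberg–Witten–Taubes theory;
2. a local intersection estimate extracted from inside Taubes's rescaling analysis [C1, Lemma 1.6];
3. equivariant blow-down to a minimal model;
4. transversality and index formulas for pseudoholomorphic curves in orbifolds;
5. for $K^2=0$, the Chen–Kwasik analysis of fixed-point sets [CK], which relies on the $G$-signature theorem.

Ingredients 1, 2 and 4 are still the tools used in the recent paper [C3].

**What is new.** The proof below uses none of these five ingredients, and it does not split into cases according to $K^2$. It also improves the order of the bound from $(1+b_1^2+b_2^2)\bar C^2$ to $b_1+(b_2+C_\omega)^2$.

We apply the ordinary theorem of Taubes to the resolution $Y$ of $X/\mathbb Z_p$. This gives both a lower bound for $K_Y^2$ and an invariant canonical divisor on $X$. If there are fixed points, the divisor locates one whose weights satisfy $a+db\equiv0 \pmod p$ with $d$ small and positive. Resolving that point takes at least $p/d-1$ curves, which makes $K_Y^2$ too negative.

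**Credit.** From [C1] we keep the reduction to homologically trivial actions, the area bound (1), and the plan of making a canonical divisor nodal. The congruence in (2) is a counterpart of [C1, Lemma 1.6], obtained here by elementary topology. Symplectic resolutions were constructed in [McW, CFM, C2]; we include a short construction in the form we need. The study of symplectic actions through $Y$ was developed in [C2], where Theorem 1.10(3) is a special case of our identity $K_Y^2=K^2-\ell$. No result of these papers is used below.

## 2. Standard facts

Let $(M,J)$ be a closed almost complex 4-manifold. A *curve* is the image of a nonconstant $J$-holomorphic map from a closed connected Riemann surface. Its *genus* is that of its normalization. A *divisor* is a possibly empty finite sum $\sum n_iC_i$ of distinct curves with integers $n_i>0$. It is *canonical* if it is Poincaré dual to $K_M\in H^2(M;\mathbb Z)$.

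**(F1) Taubes's theorem** [T1; T2, Theorem 1.3]. If $b^+(M)>1$ and $J$ is compatible with a symplectic form, then a canonical divisor exists. Here $J$ need not be generic.

**(F2) Positivity and adjunction** [MW; MS, Appendix E]. Distinct curves have nonnegative intersection number. If $Z=\sum C_i$ is a sum of distinct curves of genera $g_i$, then
$$Z^2+K_M\cdot Z=\sum(2g_i-2)+2\delta(Z).$$
Here $\delta(Z)$ is a sum of positive integers $\delta_x$, one for each singular point $x$ of $Z$. Where $J$ is integrable, $\delta_x$ is the classical delta invariant.

**(F3) Exceptional spheres** ([M, Lemma 3.1] and Gromov compactness). The class of an embedded symplectic sphere of square $-1$ is represented by a divisor for every compatible $J$.

**(F4) Plane curve germs** [Mi, §10]. A reduced germ $\{h(z,w)=0\}$ with delta invariant $\delta$ has multiplicity at most $\delta+1$. Its Milnor number $\dim\mathbb C\{z,w\}/(h_z,h_w)$ is at most $2\delta$.

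**(F5) Cyclic quotients** [BHPV, III.5; CLS, Chapters 10–11]. Let $\zeta=e^{2\pi\sqrt{-1}/p}$ and $0<r<p$. The minimal resolution of $\mathbb C^2/\langle\operatorname{diag}(\zeta^r,\zeta)\rangle$ is the blow-up of an ideal vanishing only at the singular point. Its exceptional set is a negative definite chain of spheres of squares $-e_1,\dots,-e_s\le-2$. These are determined by the Euclidean algorithm
$$r_{j-1}+r_{j+1}=e_jr_j,\qquad p=r_0>r=r_1>\dots>r_{s+1}=0 .$$

## 3. Two elementary lemmas

**Lemma 1.** *Let $D=\sum n_iC_i$ be a canonical divisor on $(M,J)$. Put $Z=\sum C_i$ and $A=K_M^2+2\sum n_i$. Then:*

(a) *$K_M\cdot C_i\ge-1$, with equality only if $C_i$ is an embedded sphere;*

(b) *$\sum n_i\,(1+\delta(C_i))\le A$;*

(c) *$\sum g_i+\delta(Z)\le A$.*

*Proof.* Put $k_i=K_M\cdot C_i$, so that $A=\sum n_i(k_i+2)$. Positivity gives $k_i\ge n_iC_i^2$. If $k_i<0$, then $C_i^2<0$, and adjunction forces $k_i=C_i^2=-1$ and $g_i=\delta(C_i)=0$. This proves (a).

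In all cases $C_i^2\le k_i$. Adjunction then gives $\delta(C_i)\le k_i+1$, which proves (b).

Finally, as in Zariski's lemma,
$$Z^2\le\sum_i C_i^2+\sum_{i<j}\Big(\frac{n_i}{n_j}+\frac{n_j}{n_i}\Big)C_i\cdot C_j=\sum_i\frac{k_i}{n_i}\le A .$$
Hence $2\sum g_i+2\delta(Z)=Z^2+\sum(k_i+2)\le2A$. ∎

If $M=X$ and $J$ is $\omega$-compatible, every curve has area at least $1/N_\omega$. Therefore
$$\sum n_i\le C_\omega\qquad\text{and}\qquad 0\le A\le B. \tag{1}$$
In particular, (F1) shows that $C_\omega\ge 0$ and $B\ge0$.

The second lemma is folklore. It is the arithmetic of blowing down a cycle of spheres.

**Lemma 2.** *Let $(m_i)_{i\in\mathbb Z/r}$ be positive integers such that $m_i$ divides $m_{i-1}+m_{i+1}$ for every $i$. Then the smallest term divides all the others.*

*Proof.* If the sequence is not constant, choose a largest term $m_i$ that has a strictly smaller neighbour. Then $m_{i-1}+m_{i+1}<2m_i$, so $m_i=m_{i-1}+m_{i+1}$. Deleting $m_i$ therefore preserves both the hypothesis and the minimum. By induction the minimum divides the remaining terms, and so it divides $m_i$. ∎

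## 4. An invariant canonical divisor

**Proposition 3.** *Let $G=\mathbb Z_p$ act nontrivially and symplectically on $X$, and trivially on $H^*(X;\mathbb Q)$. There are an invariant compatible $J$, integrable near the fixed set, and an invariant canonical divisor $D=\sum n_iC_i$ with the following properties.*

(a) *Every fixed surface is a component of $D$ of multiplicity at least $p-1$.*

(b) *At every isolated fixed point there are holomorphic coordinates $z,w$ in which $G$ acts diagonally, and a local equation $f$ of $D$ such that $f\,dz\wedge dw$ is invariant.*

(c) *The total number $\ell$ of exceptional curves in the minimal resolutions of the isolated singularities of $X/G$ satisfies $\ell\le K^2+\sum n_i$.*

*Proof.* **The resolution $Y$.** Each component $S$ of the fixed set is a point or a symplectic surface. Give $S$ a compatible complex structure. Make its symplectic normal bundle $N$ a Hermitian holomorphic bundle on which $G$ acts unitarily. Let $\rho(v)=|v|^2$, and let $\beta$ be the pullback of $\omega|_S$ to $N$, so $\beta=0$ if $S$ is a point. Write $dd^c=\sqrt{-1}\,\partial\bar\partial$.

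By the equivariant symplectic neighbourhood theorem, $S$ has a neighbourhood $U=\{\rho<3\varepsilon\}\subset N$ on which $\omega$ is the Kähler form $\beta+dd^c\rho$. For small $\varepsilon$ these neighbourhoods are disjoint, and their complex structures extend to an invariant compatible $J$ on $X$.

Define a smooth complex surface $\tilde U$ and a function $\varphi$ as follows.

* If $S$ is a surface, let $\tilde U=U/G$. The map $v\mapsto v^{\otimes p}$ identifies it with a disc bundle in $N^{\otimes p}$. Let $\varphi=\rho^p$, the squared norm on this bundle.
* If $S$ is a point, let $\tilde U$ be the minimal resolution of $U/G$. Embed $U/G$ in some $\mathbb C^l$ by invariant polynomials $P_j$, and let $Q_0,\dots,Q_k$ generate the ideal in (F5). Then $\tilde U\subset\mathbb C^l\times\mathbb P^k$. Off the exceptional curves, the induced Kähler form is $dd^c\varphi$ with $\varphi=\sum|P_j|^2+\log\sum|Q_j|^2$.

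In both cases $dd^c\varphi$ defines a smooth closed $(1,1)$-form on all of $\tilde U$ that is positive on the kernel of $\beta$. Replacing each $U/G\subset X/G$ by $\tilde U$ gives a closed almost complex manifold $(Y,J_Y)$.

**A symplectic form on $Y$.** Choose a smooth convex function $\psi$ on $[0,3\varepsilon]$ with $\psi'=0$ exactly on $[0,\varepsilon]$ and $\psi'=1$ on $[2\varepsilon,3\varepsilon]$. Choose a cutoff $\tau$ equal to $1$ near $[0,\varepsilon]$ and to $0$ on $[2\varepsilon,3\varepsilon]$. On each $\tilde U$ put
$$\omega_t=\beta+dd^c\big(\psi(\rho)+t\,\tau(\rho)\varphi\big).$$
This equals $\omega$ where $\rho\ge2\varepsilon$, so it extends to a closed $(1,1)$-form on $Y$. The form
$$\omega_0=(1-\psi')\beta+\psi'\omega+\psi''\,d\rho\wedge d^c\rho$$
is positive where $\rho>\varepsilon$ and equals $\beta$ where $\rho\le\varepsilon$. Thus $\omega_0$ is semipositive, and the coefficient of $t$ in $\omega_t$ is positive on its kernel. By compactness of the unit tangent bundle, $\omega_t$ is positive for small $t>0$. So $J_Y$ is compatible with a symplectic form.

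**The divisor.** We have $H^*(X/G;\mathbb Q)=H^*(X;\mathbb Q)^G=H^*(X;\mathbb Q)$. Resolving changes this only by adding to $H^2$ an orthogonal negative definite summand of rank $\ell$. Hence $b^+(Y)=b^+(X)>1$ and
$$K_Y^2=2(\chi+\ell)+3(\sigma-\ell)=K^2-\ell .$$
By (F1), $Y$ has a canonical divisor $D_Y$.

Let $X'$ be $X$ with the isolated fixed points removed, and let $F$ be the sum of the fixed surfaces. The quotient map $q:X'\to Y$ is a local isomorphism away from $F$. Near $F$ it is holomorphic and ramified to order $p$. Hence $K=q^*K_Y+(p-1)F$ on $X'$. Put
$$D=q^*D_Y+(p-1)F .$$
This extends analytically over each isolated fixed point, because the image of $D_Y\cap\tilde U$ under the proper map $\tilde U\to U/G$ is analytic. Removing points does not change $H^2$, so $D$ is an invariant canonical divisor on $X$. It satisfies (a).

**Proof of (b).** Use linear coordinates on the ball $U$ that diagonalize a generator $\gamma$ of $G$. Any invariant divisor germ has an equation that is an eigenvector of $\gamma$. Indeed, if $f_0$ is any equation, then $\gamma^*f_0=uf_0$ for a unit $u$, and $\sum_{k=0}^{p-1}u(0)^{-k}(\gamma^k)^*f_0$ is such an equation.

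Choose such an equation $f$ for $D$. Let $V\subset Y$ be the quotient of a small punctured ball, so $\pi_1(V)=G$. The form $f\,dz\wedge dw$ transforms by a character of $G$. It therefore descends to a holomorphic 2-form on $V$ with values in the corresponding flat line bundle $L$. Its zero divisor is $D_Y\cap V$. Since $D_Y$ is canonical,
$$K_Y|_V+c_1(L)=K_Y|_V\quad\text{in }H^2(V;\mathbb Z).$$
The map $c_1:\operatorname{Hom}(G,S^1)=H^1(V;S^1)\to H^2(V;\mathbb Z)$ is injective, because $H^1(V;\mathbb R)=0$. So the character is trivial.

**Proof of (c).** Each exceptional curve $E$ of the resolution has $K_Y\cdot E=-2-E^2\ge0$. Every other component $\Gamma$ of $D_Y$ has $K_Y\cdot\Gamma\ge-1$, by Lemma 1(a). It is also the image of a component of $D$ with at least the same multiplicity. Hence
$$K^2-\ell=K_Y\cdot D_Y\ge-\sum n_i. \qquad ∎$$

## 5. Proof of the Theorem

A nontrivial rational representation of $G=\mathbb Z_p$ has dimension at least $p-1$. Since $p-1>b_1,b_2$ and $b_3=b_1$, the action on $H^*(X;\mathbb Q)$ is trivial. Take $J$ and $D=\sum n_iC_i$ from Proposition 3, and put $Z=\sum C_i$.

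By Lemma 1, (1), (F4) and Proposition 3(c), each of the following is at most $B$:

* the sum $\sum n_i$, and hence the number of components of $Z$;
* each genus $g_i$;
* $\delta(Z)$, and hence the number of singular points of $Z$;
* the multiplicity of $D$ at a fixed point, and hence the number of branches of $Z$ there;
* the number $\ell$.

Since $p-1>B$, there are no fixed surfaces, by Proposition 3(a). Moreover, $G$ acts trivially on any set with at most $B$ elements. So *$G$ preserves every component of $Z$, every singular point of $Z$, and every branch of $Z$ at a fixed point.*

At a fixed point $x$, a generator acts by $(z,w)\mapsto(\zeta^az,\zeta^bw)$ with $a,b\not\equiv0\pmod p$. Call $(m,n)$ a *leading pair* at $x$ if $z^{m-1}w^{n-1}$ occurs in the lowest-degree part of the local equation $f$ of $D$. A leading pair always exists; it is $(1,1)$ if $x\notin Z$. By Proposition 3(b) and the multiplicity bound,
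$$ma+nb\equiv0\pmod p,\qquad m,n\ge1,\qquad m+n\le B+2. \tag{2}$$

### Step 1. Neither member of a leading pair divides the other.

By symmetry, suppose that $n=dm$. Then $m,d\le B+1<p$, and (2) gives $a\equiv-db$. So a suitable generator acts by $\operatorname{diag}(\zeta^{p-d},\zeta)$.

In (F5), the differences $r_j-r_{j+1}$ for $0\le j\le s$ are nonincreasing, because $e_j\ge2$. The first of them is $d$ and their sum is $p$. Hence
$$p\le d(s+1)\le d(\ell+1)\le(B+1)^2,$$
a contradiction.

### Step 2. Every fixed point is a node of $Z$, with branches tangent to the coordinate axes.

If $x\notin Z$, or if $Z$ is smooth at $x$, then the lowest-degree part of $f$ is a constant or a power of a linear form. Some leading pair then has $m=1$ or $n=1$, contrary to Step 1. So $Z$ is singular at $x$.

Let $h$ be a reduced equation of $Z$ at $x$ that is an eigenvector of $G$. We claim:

> $(*)$ No two distinct monomials of $h$ have ratio $z^u/w^v$ with $0\le u,v\le2B+1$.

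Otherwise $ua\equiv vb\pmod p$. For a leading pair $(m,n)$ we then get
$$(mv+nu)\,a\equiv v\,(ma+nb)\equiv0 \pmod p.$$
This is impossible, since $0<mv+nu\le(B+2)(2B+1)<p$.

Let $j=\dim\mathbb C\{z,w\}/(h_z,h_w,w)$. This is the smaller of the vanishing orders of $h_z(z,0)$ and $h_w(z,0)$, so $h$ contains the monomial $z^{j+1}$ or $z^jw$. We have $j\ge1$ because $x$ is singular, and $j\le2B$ by (F4). Likewise $h$ contains $w^{k+1}$ or $zw^k$ for some $1\le k\le2B$.

By $(*)$ these two monomials coincide, so both equal $zw$. By $(*)$ again, $h$ contains neither $z^2$ nor $w^2$. Thus the lowest-degree part of $h$ is a nonzero multiple of $zw$, as claimed.

### Step 3. There are no fixed points.

Suppose there is one, and let $C$ be any component of $Z$ through a fixed point. The group $G$ acts nontrivially on the normalization of $C$. Since it preserves branches, it has $\nu\ge1$ fixed points there. Let $g$ and $g'$ be the genera of the normalization and of its quotient. The Riemann–Hurwitz formula reads
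$$2g=2pg'+(\nu-2)(p-1).$$
As $0\le 2g\le2B<p-1$, this forces $g'=0$, $\nu=2$ and $g=0$.

The singular points of $Z$ are exactly the fixed points, and they are all nodes. So every such $C$ is a sphere with exactly two branches at nodes of $Z$. The connected component of $Z$ through a fixed point is therefore a cycle of spheres $C_i$, $i\in\mathbb Z/r$. When $r=1$ it is a single sphere with one node.

Put $m_i=n_i+1$. By Step 2, the leading pair at a node joining $C_i$ to $C_{i+1}$ is $(m_i,m_{i+1})$, up to order. If $r=1$, this already contradicts Step 1. If $r\ge2$, each $C_i$ is embedded, and adjunction gives
$$-2-C_i^2=K\cdot C_i=n_iC_i^2+n_{i-1}+n_{i+1}.$$
Equivalently,
$$m_{i-1}+m_{i+1}=-C_i^2\,m_i .$$
By Lemma 2, some $m_i$ divides $m_{i+1}$. This again contradicts Step 1.

### Step 4. Conclusion.

The action is free and trivial on rational cohomology. Hence $\chi=p\,\chi(X/G)=p\chi$ and $\sigma=p\,\sigma(X/G)=p\sigma$, so $\chi=\sigma=0$.

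Suppose $X$ contained an embedded symplectic sphere of square $-1$. Its class pairs to $-1$ with $K$, so by (F3) some curve $C$ has $K\cdot C<0$. By positivity $C$ is a component of $D$, so it is invariant, and by Lemma 1(a) it is an embedded sphere. But a holomorphic automorphism of a sphere has a fixed point, contrary to Step 3. So $X$ is minimal. ∎
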